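\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathcal E}
\newcommand{\rR}{\mathcal R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\inte}{int}

\title[Uniqueness for the twisted broken ray transform]{A short proof of uniqueness for the twisted broken ray transform on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Jathar, Kar and Railo on the broken ray transform of functions and $1$-forms along twisted geodesics, on a surface of nonpositive twisted curvature with a reflecting obstacle. The energy estimate is carried out on one ray at a time, where it supplies its own a priori bound. It is then averaged with Santal\'o's formula. The proof needs no broken Jacobi fields, no Lipschitz estimate for the transport equation and no approximation argument.
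\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns tomography with particles that are bent by an external force and bounce off an obstacle. Jathar, Kar and Railo \cite{JKR24} showed that, under curvature and convexity assumptions on a surface, integrals over such trajectories determine the sum of a function and a $1$-form up to the natural gauge. We give a short self-contained proof of their theorem, with the same hypotheses and the same conclusion.

Let $(M,g)$ be an oriented Riemannian surface with unit sphere bundle $\pi\colon SM\to M$, and write $i$ for the counterclockwise rotation through a right angle. Given $\lambda\in C^\infty(SM)$, a \emph{twisted geodesic}, or \emph{$\lambda$-geodesic}, is a unit speed solution of
\[
D_t\dot\gamma=\lambda(\gamma,\dot\gamma)\,i\dot\gamma .
\]
Functions $\lambda$ on $M$ give magnetic flows, and $1$-forms give Gaussian thermostats.

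The energy method for ray transforms goes back to Mukhometov \cite{Muk77}, and \cite{PSU23} gives a modern account. The Pestov identity for twisted geodesics is due to Dairbekov and Paternain \cite{DP07}. In the absence of reflections, injectivity is proved for simple magnetic systems in \cite{DPSU07} and for general families of curves on surfaces in \cite{AD18}. Local injectivity for ordinary geodesics on smooth surfaces is the subject of the recent preprints \cite{Loc26a,Loc26b}. We know of no counterpart of these local results for general $\lambda$, and we do not use them.

The energy method was applied to reflected rays by Mukhometov (see the account in \cite{IS16}), and by Eskin \cite{Esk04} in the Euclidean plane. Ilmavirta and Salo \cite{IS16} treated functions on nonpositively curved surfaces with a convex obstacle, and Ilmavirta and Paternain \cite{IP22} treated tensor fields in all dimensions. The article \cite{JKR24} adapts their scheme to twisted geodesics, and it contains the only earlier proof of Theorem \ref{thm:main} that we know of. Further references can be found in the survey \cite{JR24}.

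\subsection{Main result}

From now on $M$ is compact, and its smooth boundary is the disjoint union of two relatively open sets, the emitter $\E$ and the reflector $\rR$. With $\nu$ the inward unit normal, put
\[
\mu(x,v)=\ip{v}{\nu},\qquad \rho(x,v)=(x,v-2\ip{v}{\nu}\nu),\qquad (x,v)\in\partial SM .
\]
A \emph{broken $\lambda$-ray}, or simply a \emph{ray}, follows $\lambda$-geodesics in $M$ and has its velocity changed by $\rho$ whenever it meets $\rR$. As in \cite{IS16,JKR24}, every visit to $\rR$ counts as a reflection. A reflection is \emph{tangential} if $\mu=0$ there.

The system $(M,g,\lambda,\E)$ is \emph{admissible} in the sense of \cite{JKR24} if the following conditions hold. The curvatures $K_\lambda$, $\kappa_\lambda$ and $\eta_\lambda$ are recalled in \eqref{eq:K} and \eqref{eq:k}.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $\E$ is strictly $\lambda$-convex, that is, $\kappa_\lambda>0$ at unit vectors tangent to $\E$.
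\item\label{A2} The function $k:=\kappa_\lambda+\eta_\lambda$ satisfies $k+k\circ\rho\le0$ on $\pi^{-1}\rR$.
\item\label{A3} $K_\lambda\le 0$ on $SM$.
\item\label{A4} For some $L>0$, the maximal ray through any point of $SM$ has both ends on $\E$ and length at most $L$.
\item\label{A5} For some $a>0$, no ray has two reflections with $|\mu|<a$.
\end{enumerate}
Let $\phi_t$ be the broken flow on $SM$, and let $\tau(z)$ be the time at which the ray from $z\in SM$ leaves through $\E$. The \emph{broken $\lambda$-ray transform} of a function $f$ on $SM$ is
\[
If(z)=\int_0^{\tau(z)}f(\phi_tz)\,dt,\qquad z\in\pi^{-1}\E .
\]

\begin{theorem}[{\cite[Theorem 1.1]{JKR24}}]\label{thm:main}
Let $(M,g,\lambda,\E)$ be admissible, and let $f(x,v)=f_0(x)+\alpha_x(v)$, where the function $f_0$ and the $1$-form $\alpha$ are of class $C^2$ on $M$. If $If=0$, then $f_0=0$ and $\alpha=dh$ for some $h\in C^3(M)$ with $h|_\E=0$.
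\end{theorem}

Let $u(z)$ be the integral of $f$ from $z$ to the end of its ray, and let $w$ be the vertical derivative of $u$. The proof has three parts.
\begin{enumerate}[(i)]
\item Along a ray without tangential reflections, $w$ solves a scalar second order equation and vanishes at both ends. At a reflection the product $w\dot w$ can only increase.
\item This gives an energy inequality on each such ray. The inequality in turn bounds $w$ by a constant that does not depend on the ray, however close to tangential the ray may be.
\item Almost every ray is of this kind, and the bound allows us to average the inequality over them. The theorem can be read off from the average.
\end{enumerate}

In \cite{IS16,IP22,JKR24} the energy identity is integrated over $SM$ first, and much of the work goes into justifying it near tangential directions. One shows that $u$ is Lipschitz, using growth estimates for broken Jacobi fields and a separate study of short rays near $\E$. One then extends the Pestov identity with boundary terms to such functions by a limiting argument. The point of this note is that the bound in (ii) replaces all of this.

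The other ingredients are not new, although we include their proofs. Lemma \ref{lem:u} is the easy half of the regularity lemmas in \cite{IS16,IP22,JKR24}. Lemma \ref{lem:pestov} is a rearrangement of the pointwise Pestov identity of \cite{DP07}. Lemma \ref{lem:jump} is a version of the mirror equation for dispersing billiards \cite{CM06}, and it corresponds to the boundary computations in \cite{IS16,JKR24}. For flows without reflections it is standard to combine positivity of the index form on each ray with Santal\'o's formula \cite{DPSU07,PSU23}. The study of broken index forms is suggested in \cite{JR24}.

\section{Preliminaries}

\subsection{Vector fields on the sphere bundle}

Let $X$ be the geodesic vector field and $V$ the vertical vector field. Their commutator $H=[V,X]$ is the horizontal lift of $iv$, denoted by $-X_\perp$ in \cite{JKR24,PSU23}. The fields $X$ and $V$ preserve the Liouville measure $d\Sigma^3$, and
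\[
[V,H]=-X,\qquad [X,H]=KV,
\]
where $K$ is the Gaussian curvature \cite[Section 3.5]{PSU23}. The $\lambda$-geodesic flow is generated by $F=X+\lambda V$. Hence $F$ has divergence $V\lambda$, and
\begin{equation}\label{eq:comm}
[V,F]=H+(V\lambda)V,\qquad [F,H]=-\lambda F+(K-H\lambda+\lambda^2)V .
\end{equation}
The \emph{$\lambda$-curvature} is
\begin{equation}\label{eq:K}
K_\lambda=K-H\lambda+\lambda^2+FV\lambda .
\end{equation}

\subsection{Coordinates on the boundary}

Parametrize $\partial M$ by arc length $s$ so that the unit tangent $T$ satisfies $iT=\nu$, and let $\kappa=\ip{\nabla_TT}{\nu}$. Writing $v=T\cos\theta+\nu\sin\theta$ gives coordinates $(s,\theta)$ on $\partial SM$, in which
\[
V=\partial_\theta,\qquad \mu=\sin\theta,\qquad \rho(s,\theta)=(s,-\theta).
\]
The \emph{signed $\lambda$-curvature} and its companion are
\begin{equation}\label{eq:k}
\kappa_\lambda=\kappa-\lambda\ip{iv}{\nu}=\kappa-\lambda\cos\theta,\qquad \eta_\lambda=\mu\,V\lambda .
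\end{equation}
We have $T=v\cos\theta-iv\sin\theta$, and $\nabla_Tv=\kappa\,iv$ for fixed $\theta$. Therefore
\begin{equation}\label{eq:ds}
\partial_s=\cos\theta\,X-\mu H+\kappa V=\cos\theta\,F-\mu H+\kappa_\lambda V .
\end{equation}
Put $d\Sigma^2=ds\,d\theta$. The flux of $F$ through $\partial SM$ is the measure $|\mu|\,d\Sigma^2$, which is invariant under $\rho$. The glancing region $\{\mu=0\}$ is denoted by $\partial_0SM$.

\subsection{Broken rays and Santal\'o's formula}\label{sec:rays}

Assume that the system is admissible. After a reflection with $|\mu|\ge a$, a ray stays in the interior for a time that is bounded from below. So by \ref{A4} and \ref{A5} every ray has finitely many reflections, and at most one of them is tangential. Along a $\lambda$-geodesic tangent to $\E$, the inward signed distance to $\E$ has second derivative $-\kappa_\lambda<0$ at the point of tangency. Hence every ray of positive length meets $\E$ with $\mu\ne0$.

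We call a ray, or a piece of one, \emph{transversal} if $\mu\neq0$ wherever it meets $\partial M$. By the implicit function theorem, the rays near a transversal one are transversal, and the times and points at which they meet $\partial M$ depend smoothly on the initial data.

Let $\Gamma$ be the open set of those $z\in\pi^{-1}\E$ with $\mu(z)>0$ whose ray is transversal. For $z\in\Gamma$ define
\[
m_z(t)=\exp\int_0^t(V\lambda)(\phi_rz)\,dr,\qquad 0\le t\le\tau(z).
\]
By \ref{A4}, these weights lie between two positive constants that are independent of $z$ and $t$.

\begin{lemma}[Santal\'o's formula]\label{lem:santalo}
Almost every point of $SM$ lies on a ray issued from $\Gamma$. If $\psi$ is a measurable function on $SM$ that is essentially bounded from below, then
\[
\int_{SM}\psi\,d\Sigma^3=\int_\Gamma\left(\int_0^{\tau(z)}\psi(\phi_tz)\,m_z(t)\,dt\right)\mu(z)\,d\Sigma^2(z).
\]
\end{lemma}

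\begin{proof}
Extend $(M,g,\lambda)$ to a closed surface, and let $Z$ be the union of the unbroken orbits of $F$ tangent to $\rR$. This is a smooth image of the two-dimensional manifold $S\rR\times\mathbb R$, so it is a null set. Suppose that the ray through $z\in\inte SM$ has a tangential reflection. Then for some rational $q$ the piece from $z$ to $\phi_qz$ is transversal and ends in $Z\cap\inte SM$. Near such a point $z$ the map $\phi_q$ is a diffeomorphism, with inverse $\phi_{-q}$. These points therefore form a null set for each $q$, which proves the first claim.

The map $(z,t)\mapsto\phi_tz$, for $z\in\Gamma$ and $0<t<\tau(z)$, is injective, and it is smooth away from the reflection times. Let $J(z,t)\,dt\,d\Sigma^2$ be the pullback of $d\Sigma^3$. Then $J(z,0)=\mu(z)$, and between reflections $\partial_tJ=(V\lambda)J$, because $F$ has divergence $V\lambda$. At a reflection time $t_j(z)$, the one-sided limits of $J\,d\Sigma^2$ are the pullbacks of the flux measure under the two maps $z\mapsto\phi_{t_j(z)\pm}z$. These maps differ by $\rho$, so the limits agree. Thus $J(z,t)=\mu(z)m_z(t)$, and the formula follows by a change of variables.
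\end{proof}

\section{Transport equation along broken rays}

In the rest of the note, $(M,g,\lambda,\E)$ and $f$ are as in Theorem \ref{thm:main}, and $If=0$. We may assume that $f$ is real valued. Define
\[
u(z)=\int_0^{\tau(z)}f(\phi_tz)\,dt,\qquad z\in SM .
\]

\subsection{Regularity away from the glancing region}

\begin{lemma}\label{lem:u}
The function $u$ is bounded. On $SM\setminus\partial_0SM$ it is of class $C^2$ and satisfies $Fu=-f$. Moreover, $u=0$ on $\pi^{-1}\E$ and $u=u\circ\rho$ on $\pi^{-1}\rR$.
\end{lemma}

\begin{proof}
The bound $|u|\le L\max|f|$ and the boundary conditions follow from the definition and from $If=0$. Let $-\tau_-(z)\le0$ be the time at which the ray through $z$ enters $M$. Since $If=0$, we also have
\[
u(z)=-\int_{-\tau_-(z)}^0f(\phi_tz)\,dt .
\]
If $z\notin\partial_0SM$, then at least one of the two halves into which $z$ divides its ray is transversal. The formula for $u$ that uses this half is a finite sum of integrals whose limits and paths depend smoothly on the initial point. Hence $u$ is $C^2$ near $z$. Differentiating along the flow gives $Fu=-f$.
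\end{proof}

\subsection{The equation for the vertical derivative}

On $SM\setminus\partial_0SM$ we set
\[
w=Vu,\qquad Q=w\,Fw-f_0u .
\]
We also need the following function, which depends only on the data $f$, $g$ and $\lambda$:
\[
b(x,v)=df_0(iv)-\lambda f_0-d\alpha(v,iv),\qquad b\in C^1(SM).
\]

\begin{lemma}\label{lem:pestov}
On $SM\setminus\partial_0SM$ the function $Q$ is of class $C^1$, and
\begin{equation}\label{eq:pestov}
(F+V\lambda)Q=(Fw)^2-K_\lambda w^2+f_0f+V(bu).
\end{equation}
\end{lemma}

\begin{proof}
Applying the first identity in \eqref{eq:comm} to $u$, we obtain
\begin{equation}\label{eq:first}
Fw+(V\lambda)w=-Hu-Vf .
\end{equation}
In particular, $Fw$ and $Q$ are $C^1$. The second identity in \eqref{eq:comm} gives
\[
FHu=-Hf+\lambda f+(K-H\lambda+\lambda^2)w .
\]
We now apply $F$ to \eqref{eq:first} and use \eqref{eq:K}. The result is
\begin{equation}\label{eq:ode}
(F+V\lambda)Fw+K_\lambda w=Hf-\lambda f-FVf=b .
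\end{equation}
The last equality holds because $Vf=\alpha(iv)$, so that
\[
FVf=(\nabla_v\alpha)(iv)-\lambda\alpha(v),\qquad Hf=df_0(iv)+(\nabla_{iv}\alpha)(v).
\]
Since $d\alpha(v,iv)$ depends only on $x$, we have $Vb=-df_0(v)-(V\lambda)f_0=-(F+V\lambda)f_0$. Together with \eqref{eq:ode}, this yields
\begin{align*}
(F+V\lambda)(w\,Fw)&=(Fw)^2-K_\lambda w^2+b\,Vu,\\
(F+V\lambda)(f_0u)&=-u\,Vb-f_0f .
\end{align*}
Subtracting the second line from the first gives \eqref{eq:pestov}.
\end{proof}

\subsection{Behaviour at a reflection}

\begin{lemma}\label{lem:jump}
If $z\in\pi^{-1}\rR$ and $\mu(z)>0$, then $w(z)=-w(\rho z)$ and $Q(z)\ge Q(\rho z)$.
\end{lemma}

\begin{proof}
On $\pi^{-1}\rR$ the function $u$ is even in $\theta$. Hence $w=\partial_\theta u$ is odd and $\partial_su$ is even. We apply \eqref{eq:ds} to $u$ and eliminate $Hu$ by means of \eqref{eq:first}:
\begin{align*}
\partial_su&=-f\cos\theta+\mu\bigl(Fw+(V\lambda)w+Vf\bigr)+\kappa_\lambda w\\
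&=\mu\,Fw+kw-f_0\cos\theta-\alpha(T).
\end{align*}
It follows that $\mu\,Fw+kw$ is even. Since $\mu$ and $w$ are odd, this means that
\[
\mu(z)\bigl(Fw(z)+Fw(\rho z)\bigr)=-\bigl(k(z)+k(\rho z)\bigr)w(z).
\]
The term $f_0u$ of $Q$ is even. Therefore, by \ref{A2},
\[
Q(z)-Q(\rho z)=w(z)\bigl(Fw(z)+Fw(\rho z)\bigr)=-\frac{k(z)+k(\rho z)}{\mu(z)}\,w(z)^2\ge0 .\qedhere
\]
\end{proof}

\section{Uniqueness for functions and \texorpdfstring{$1$}{1}-forms}

\subsection{The energy inequality on a single ray}

\begin{proposition}\label{prop:ray}
For every $z\in\Gamma$,
\begin{equation}\label{eq:ray}
\int_0^{\tau(z)}\bigl[(Fw)^2+f_0f+V(bu)\bigr](\phi_tz)\,m_z(t)\,dt\le0 .
\end{equation}
Moreover, $|w|$ is bounded on the ray of $z$ by a constant that is independent of $z$.
\end{proposition}

\begin{proof}
The ray avoids $\partial_0SM$. We regard all functions as functions of $t$ along it, and we write $m=m_z$ and $\tau=\tau(z)$. Between the reflection times $t_j$ we have $\frac{d}{dt}(mQ)=m\,(F+V\lambda)Q$. Since $u=0$ on $\pi^{-1}\E$, both $w$ and $Q$ vanish at the two ends of the ray. By Lemma \ref{lem:jump},
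\[
\int_0^\tau m\,(F+V\lambda)Q\,dt=-\sum_jm(t_j)\bigl(Q(t_j+)-Q(t_j-)\bigr)\le0 .
\]
Now \eqref{eq:ray} follows from \eqref{eq:pestov} and \ref{A3}.

By Lemma \ref{lem:jump}, $|w|$ is continuous along the ray. Let $A<\infty$ be its maximum there. Since $w(0)=0$ and $\dot w=Fw$ between reflections, $A\le\int_0^\tau|Fw|\,dt$. On the other hand, $V(bu)=u\,Vb+bw$ and $u$ is bounded, so $|f_0f+V(bu)|\le C(1+A)$ on the ray. The Cauchy--Schwarz inequality, \eqref{eq:ray} and the two-sided bound on $m$ give
\[
A^2\le L\int_0^\tau(Fw)^2\,dt\le C'(1+A).
\]
The constants $C$ and $C'$ do not depend on $z$, so $A$ is bounded independently of $z$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By Proposition \ref{prop:ray} and the first claim of Lemma \ref{lem:santalo}, the function $w$ is essentially bounded on $SM$. Hence so is $V(bu)$. We may therefore integrate \eqref{eq:ray} over $\Gamma$ with Santal\'o's formula, and we obtain
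\[
\int_{SM}(Fw)^2\,d\Sigma^3+\int_{SM}f_0f\,d\Sigma^3+\int_{SM}V(bu)\,d\Sigma^3\le0 .
\]
For $x\in\inte M$ the function $bu$ is $C^1$ on the whole circle $S_xM$, so the last integral vanishes by Fubini's theorem. Also, $\alpha_x(v)$ has mean zero on $S_xM$. What remains is
\[
\int_{SM}\bigl((Fw)^2+f_0^2\bigr)\,d\Sigma^3\le0 .
\]
By continuity, $f_0=0$ on $M$ and $Fw=0$ on $SM\setminus\partial_0SM$.

It follows that $|w|$ is constant along each ray issued from $\Gamma$, and thus equal to its initial value $0$. These rays cover a dense subset of $SM$, so $Vu=0$ in $\inte SM$. Hence $u=-h\circ\pi$ in $\inte SM$ for some function $h$ on $\inte M$. Near $\partial M$ we can write $h(x)=-u(x,\nu(x))$, where $\nu$ is extended to a smooth unit vector field. By Lemma \ref{lem:u}, $h$ therefore extends to a function in $C^2(M)$ with $h|_\E=0$. Finally, the equation $Fu=-f$ now reads $dh=\alpha$. As $\alpha$ is of class $C^2$ on $M$, we conclude that $h\in C^3(M)$.\qed

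\begin{remark}
The jump of $Q$ in Lemma \ref{lem:jump} contains the factor $1/\mu$, which is large for almost tangential reflections. Only the sign of the jump is used, so the number $a$ enters no estimate. Condition \ref{A5} serves only to ensure that a ray has finitely many reflections, at most one of which is tangential.
\end{remark}

\end{document}
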